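\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Om}{\Omega_r^+}
\newcommand{\AD}{\mathcal{AD}_r}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\Far}{\mathcal{F}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[The sharp energy of a semi-coherent interface]{The sharp energy of a semi-coherent interface and its far field correction}
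\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional nonlinear line defect model for semi-coherent interfaces of Fanzon, Palombaro and Ponsiglione. For small misfit $\e$ and isotropic elastic moduli we prove a two-term expansion of the minimal energy with explicit coefficients. No separation of the dislocation lines is assumed. The first term is the van der Merwe surface energy, of order $\e|\log\e|$ per unit area, which we determine up to an error of the order of the core energy. The second is a far field correction, which exceeds the error in an explicit range of sizes $r$ of the interface. In that range it grows like $r\log r$, whereas a uniform dislocation density gives linear growth.

The lower bound rests on an identity that writes the elastic energy of a half-space as a sum of squares of integer combinations of the slip.
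\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When two crystals with slightly different lattice spacings are bonded along a large flat interface, most of the misfit is taken up by a network of dislocations. Computations for periodic arrays, going back to van der Merwe \cite{vdM}, give an energy per unit area of order $\e|\log\e|$, where $\e$ is the misfit. A finite crystal can dispense with some of these dislocations by straining its bulk. This produces a correction to the surface energy that depends on the size of the body.

Fanzon, Palombaro and Ponsiglione \cite{FPP} studied this competition for an overlayer with square base of side $r$ and natural strain $\alpha I$, $\alpha=1+\e$, lying on a rigid cubic underlayer with lattice spacing $b$. They considered two models. In the \emph{line defect model} the energy is that of nonlinear elasticity, and it is minimized over all dislocation networks in the lattice grid of the interface. They proved that the minimal energy $E_{\alpha,r}$ satisfies $E_{\alpha,r}/r^2\to E_\alpha\in(0,+\infty)$, and left the value of $E_\alpha$ open. In the \emph{simplified model} the dislocations are replaced by a uniform density, whose cost is a postulated constant $\sigma$. Their main result, \cite[Theorem 2.8]{FPP}, expands the minimal energy of this second model as
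\[
E^{tot}_{\alpha,r}=\sigma(1-\alpha^{-2})\,r^2-\frac{\sigma^2}{\alpha^3C^{el}}\,r+o(r),
\]
where $C^{el}$ solves a problem of linearized elasticity. It also shows that the far field elastic energy equals, to leading order, the absolute value of the second term.

In this paper we prove such an expansion for the line defect model itself. Assume that the elastic moduli at equilibrium are isotropic, with shear modulus $\mu$ and Poisson ratio $\nu\in(-1,\frac12)$, and set
\[
L:=\log\frac1\e,\qquad d:=\frac{bL}{\e},\qquad
\tau:=\frac{2(1-\nu)}{\pi(3-4\nu)}\,\mu bL .
\]
In Theorem \ref{thm:main} we show that, for all small $\e$ and all $r\ge d$,
\[
E_{\alpha,r}=2\tau\e\,r^2-\frac{4(1-\nu)}{\pi\mu}\,\tau^2\,r\log\frac rd+O\big(b\e r^2+b^2L^2r\big).
\]
We also identify the energy that almost minimizers store in the far field.

The first consequence is the sharp law $E_\alpha=2\tau\e+O(b\e)$. The error is of the order of the energy of the dislocation cores, and no network does better than a square grid of edge dislocations by more than this amount. Thus the constant $\sigma$ is $\tau+O(b)$. In particular $E_\alpha/(\alpha^2-1)$ diverges as $\alpha\to1$, contrary to the finite limit conjectured in \cite[Section 1.4]{FPP}. The logarithm in the heuristic formula of that section is confirmed, but with a different prefactor.

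The second consequence concerns the far field. In the range $d\ll r\ll dL\log L$ the second term dominates the error, and the far field energy is of order $r\log(r/d)$. The simplified model misses this logarithm, which is gained by thinning out the dislocations near the edges of the interface. We stress that the expansion does not resolve the second term when $r\to+\infty$ at fixed $\alpha$, which is the limit taken in \cite{FPP} for the simplified model.

The van der Merwe law has been studied from several directions. For reduced one-dimensional models, uniform distribution and periodicity of the dislocations, together with the asymptotics of the energy, are obtained in \cite{FPS,DPS}; see also \cite{CSa} for planar linear elasticity. A scaling law for two-dimensional epitaxial films is proved in \cite{AGZ}. Recently Corica and Spadaro \cite{CSp}, building on \cite{LL}, obtained upper and lower bounds of order $\e|\log\e|$ in a two-dimensional nonlinear model. Their constants do not match. On the other hand, their defects are not confined to a given interface, as ours are.

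For networks of lines, sharp constants without separation assumptions are known for linear Peierls--Nabarro models in a plane \cite{GM,CGM11,CGM23}. The closest result is the $\Gamma$-limit of Conti, Garroni and M\"uller \cite{CGM23}, whose scaling corresponds to $r$ comparable with $d$. It gives the energy to leading order, in terms of a relaxed line tension. In three-dimensional nonlinear elasticity, line tension limits have been derived under diluteness assumptions \cite{GMS,CGMar}. On the physical side, the interface stress of a semi-coherent interface is discussed in \cite{CSS}. The fact that a surface stress produces a logarithmic relaxation energy along an edge is well known in surface science \cite{Mar,AVMJ}.

Our lower bound is proved by duality. Decomposing the nonlocal energy of the slip into scales, and using that an integer $z$ satisfies $z^2\ge|z|$, are ideas familiar from \cite{GM,CGM11}. For vector valued slips the usual two-point differences do not give the sharp constant for all $\nu$. The new ingredient is an exact sum of squares formula that also uses four-point differences (Proposition \ref{prop:sos}). From it we build, for an arbitrary network, an equilibrated stress field that is pointwise small away from the cores. Such a field can be tested directly against the nonlinear energy. A second stress field, modelled on the Flamant solution, accounts for the edges.

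Section \ref{sec:model} describes the model and proves the upper bound. Section \ref{sec:lower} is devoted to the lower bound, and the expansion is deduced in Section \ref{sec:exp}.

\section{The line defect model}\label{sec:model}

\subsection{Description of the model}

Fix $b,h>0$ and $\alpha=1+\e>1$. The overlayer occupies $\Om:=S_r\times(0,hr)$, where $S_r:=(-r/2,r/2)^2$. We write $x=(x',x_3)$ and identify $\R^2$ with $\{x_3=0\}$. We take $r\in2b\N$ throughout; nothing is lost, since the minimal energy is nondecreasing in $r$.

As in \cite{FPP}, the energy density $W$ is continuous and frame indifferent, and for some $p\in[1,2)$ and $C_1,C_2>0$ it satisfies
\begin{equation}\label{growth}
C_1W_0\le W\le C_2W_0,\qquad W_0(F):=\dist^2(F,\alpha SO(3))\wedge(|F|^p+1).
\end{equation}
Except in Corollary \ref{cor:law} ii), we also assume that
\begin{equation}\label{taylor}
|W(\alpha I+G)-Q(G)|\le C_3|G|^3\qquad\text{for }|G|\le1,
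\end{equation}
where $Q(G)=\frac12\CC G:G:=\mu|G^{sym}|^2+\frac\lambda2(\tr G)^2$. This holds if $W$ is $C^3$ near $\alpha I$ with isotropic Hessian at $\alpha I$. By \eqref{growth}, $C_1|H|^2\le Q(H)\le C_2|H|^2$ for symmetric $H$. We set
\[
\nu:=\frac{\lambda}{2(\lambda+\mu)},\qquad
\eta:=\frac{\lambda+\mu}{\lambda+3\mu}=\frac1{3-4\nu}\in(0,1).
\]
The complementary energy of a symmetric matrix $P$ is $Q^*(P):=\frac1{4\mu}\big(|P|^2-\frac{\nu}{1+\nu}(\tr P)^2\big)$. It is the Legendre transform of $Q$, and $Q^*(\CC G)=Q(G)$.

A \emph{slip} is a map $\zeta\colon S_r\to\Z^2$ that is constant on each cell of the grid of spacing $b$. We define
\[
\AD:=\big\{v\in W^{1,p}(\Om;\R^3):\ v=x'+b\,\zeta(x')\text{ on }S_r\text{ for some slip }\zeta\big\},
\]
\[
\En(v):=\int_{\Om}W(\nabla v)\,dx,\qquad E_{\alpha,r}:=\inf_{\AD}\En .
\]
This is the model of \cite[Section 1.1]{FPP}. There the strain equals $I$ in the underlayer, and its curl is carried by boundaries of grid cells, with Burgers vectors in $b\Z^2$. The restrictions of such strains to $\Om$ are exactly the gradients of the maps in $\AD$. The dislocation lines form the jump set of $\zeta$.

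The quantities that enter the expansion are
\[
L:=\log\frac1\e,\quad \ell:=\frac b\e,\quad d:=\ell L,\quad
\tau:=\frac{\mu(1+\eta)}{2\pi}\,bL,\quad \kappa:=\frac{4(1-\nu)}{\pi\mu},
\]
\begin{equation}\label{terms}
\Sur:=2\tau\e r^2,\qquad \Far:=\kappa\tau^2r\log\frac rd,\qquad \Rem:=b\e r^2+b^2L^2r .
\end{equation}
We split $\En=\En^{near}+\En^{far}$ into the contributions of $\{x_3<d\}$ and $\{x_3>d\}$.

\medskip
{\bf Notation.} The constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $h,p,C_1,C_2,C_3$. The misfit $\e$ is always small in terms of the same data. By scaling, we assume $b=1$ until the end of Section \ref{sec:lower}. We fix a smooth nondecreasing function $\gamma$ with $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[2,+\infty)$. The \emph{twin} of a vector or tensor field is its image under the reflection that exchanges the first two coordinate axes. Finally, we set $\xi_\pm:=r/2\pm x_1$ and $\rho_\pm:=(\xi_\pm^2+x_3^2)^{1/2}$, and we note that
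\begin{equation}\label{logs}
\int_0^{hr}\Big(\int_{-r/2}^{r/2}\frac{dx_1}{\rho_\pm}\Big)^2dx_3\le C\int_0^{hr}\log^2\Big(2+\frac r{x_3}\Big)dx_3\le Cr .
\end{equation}

\subsection{Three classical elastic fields}\label{sec:fields}

The first is the Volterra field of an edge dislocation on a rigid substrate. For $x_1=-\varrho\cos\vartheta$, $x_3=\varrho\sin\vartheta$, $\vartheta\in[0,\pi]$, let
\[
Z:=\frac1\pi\big(\vartheta+\eta\sin\vartheta\cos\vartheta,\ 0,\ -\eta\sin^2\vartheta\big).
\]
Its trace on $\{x_3=0\}$ is $\ind_{\{x_1>0\}}e_1$, and $|\nabla Z|\le C/\varrho$. Moreover,
\[
\pi^2\varrho^2Q(\nabla Z)=\tfrac\mu2(1+\eta^2+2\eta\cos2\vartheta)+\tfrac{\lambda+\mu}2(1-\eta)^2\sin^2\vartheta .
\]
Since $(\lambda+\mu)(1-\eta)=2\eta\mu$, we get
\begin{equation}\label{volterra}
\int_0^\pi\varrho^2Q(\nabla Z)\,d\vartheta=\frac{\mu(1+\eta)}{2\pi}=\frac\tau L .
\end{equation}

The second is the Flamant field. In the quadrant $\xi,x_3>0$, with $\rho:=(\xi^2+x_3^2)^{1/2}$ and $e_\rho:=(\xi,0,x_3)/\rho$, let
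\[
V(\xi,x_3):=\frac1{\pi\mu}\Big(\frac{\xi^2}{\rho^2}-2(1-\nu)\log\rho,\ 0,\ \frac{\xi x_3}{\rho^2}-(1-2\nu)\arctan\frac{x_3}\xi\Big).
\]
Then $V_3(\xi,0)=0$, $\partial_\xi V_1(\xi,0)=-\kappa/(2\xi)$, $|\nabla V|\le C/\rho$, and
\begin{equation}\label{flamant}
\CC\nabla V=-\frac{4\xi}{\pi\rho^2}\big(e_\rho\otimes e_\rho+\nu\,e_2\otimes e_2\big),\qquad Q(\nabla V)=\frac\kappa\pi\,\frac{\xi^2}{\rho^4}.
\end{equation}
Hence the energy of $V$ in the quarter annulus $\{\rho_1<\rho<\rho_2\}$ is $\frac\kappa4\log(\rho_2/\rho_1)$.

The third is the elastic extension to $\R^3_+:=\{x_3>0\}$ of a tangential displacement $g\colon\R^2\to\R^2$, whose Fourier transform we assume bounded and rapidly decreasing. Let $U$ be the harmonic extension of $(g,0)$, let $\mathcal P:=-(-\Delta')^{-1/2}\dive U$, where $\Delta'$ is the Laplacian in $x'$, and set
\[
\mathcal Ug:=U-\eta\,x_3\nabla\mathcal P .
\]
Then $\dive\mathcal Ug=(1-\eta)\partial_3\mathcal P$ and $\Delta\,\mathcal Ug=-2\eta\nabla\partial_3\mathcal P$, so that $\dive\CC\nabla\mathcal Ug=0$. The tangential part of $(\CC\nabla\mathcal Ug)e_3$ on $\{x_3=0\}$ is $-\mu Mg$, where $M$ is the Fourier multiplier
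\[
M(k):=|k|\,I+\eta\,\frac{k\otimes k}{|k|}.
\]
Therefore
\begin{equation}\label{halfspace}
\int_{\R^3_+}Q(\nabla\mathcal Ug)=\frac\mu2\int_{\R^2}Mg\cdot g,\qquad
\int_{\R^3_+}\CC\nabla\mathcal Ug:\nabla u=\mu\int_{\R^2}Mg\cdot u
\end{equation}
for every $u\in W^{1,1}(\R^3_+;\R^3)$ with bounded support and $u_3=0$ on $\{x_3=0\}$.

\subsection{A graded array of dislocations}

We use a square network of straight lines whose spacing increases towards the edges of $S_r$.

\begin{proposition}\label{prop:upper}
For $r\ge d$ we have $E_{\alpha,r}\le\Sur-\Far+C\Rem$.
\end{proposition}

\begin{proof}
We first work in the section $D:=(-r/2,r/2)\times(0,hr)$, with coordinates $(x_1,x_3)$. Let $\Pi:=\mathrm{diag}(-1,1,1)$ and
\[
u^{far}:=\tau V(\xi_++d',x_3)+\tau\,\Pi V(\xi_-+d',x_3).
\]
Its trace is $f(x_1)e_1$, with $f'=-\frac{\kappa\tau}2\sum_\pm(\xi_\pm+d')^{-1}$. We choose $d'=Cd\ge d$ so large that $|f'|\le\e/2$. Then $|\nabla u^{far}|\le CL\sum_\pm(d+\rho_\pm)^{-1}\le C\e$. Since $\int_D(\rho_+\rho_-)^{-1}\le C$, \eqref{flamant} gives
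\begin{equation}\label{ufar}
\int_DQ(\nabla u^{far})\le\frac\kappa2\tau^2\log\frac rd+CL^2 .
\end{equation}

Set $\Theta(t):=\e t+f(t)$, so that $\e/2\le\Theta'\le\e$. Let $t_1<\dots<t_N$ be the integer parts of the points of $(-r/2,r/2)$ at which $\Theta$ is an integer. They are at least $\ell-1$ apart, $N\le2\e r$, and
\begin{equation}\label{count}
N\le\Theta(r/2)-\Theta(-r/2)+1\le\e r-\kappa\tau\log\frac rd+CL .
\end{equation}
Let $z(t):=\#\{j:t_j<t\}$, let $\varrho_j$ be the distance from $(t_j,0)$, and define
\[
Z_j:=Z(x_1-t_j,x_3),\qquad Z^{loc}:=\sum_j\big(1-\gamma(8\varrho_j/\ell)\big)Z_j .
\]
The function $q:=z-\Theta+\Theta(-r/2)-Z_1^{loc}(\cdot,0)$, where $Z^{loc}_1$ is the first component of $Z^{loc}$, has no jumps. It satisfies $|q|\le C$ and $|q'|\le C\e$. The displacement
\[
u^1:=u^{far}+Z^{loc}+\big[q(x_1)(1-x_3/\ell)^+-\Theta(-r/2)\big]e_1
\]
has trace $(z(x_1)-\e x_1)e_1$, and
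\[
\nabla u^1=\nabla u^{far}+\sum_j\ind_{\{\varrho_j<\ell/8\}}\nabla Z_j+G^0,\qquad |G^0|\le C\e\,\ind_{\{x_3<\ell\}} .
\]
Let $D':=D\setminus\bigcup_j\{\varrho_j<1\}$. When we expand $\int_{D'}Q(\nabla u^1)$, the mixed terms and $Q(G^0)$ contribute at most $C\e(N\ell+\e\ell r)\le C\e r$. Hence \eqref{volterra}, \eqref{ufar} and \eqref{count} yield
\begin{equation}\label{section}
\int_{D'}Q(\nabla u^1)\le\tau\e r-\frac\kappa2\tau^2\log\frac rd+C(\e r+L^2).
\end{equation}
Also, $\int_{D'}|\nabla u^1|^3\le C(N+\e^3\ell r+L^3/d)\le C(\e r+L^2)$.

Let $u^2$ be the twin of $u^1$ and $v:=\alpha x+u^1+u^2$. Then $v\in\AD$, with slip $(z(x_1),z(x_2))$. Since $p<2$, the half-cylinders of radius one around the $2N$ lines carry an energy of at most $CNr\le C\e r^2$. Outside them we use the bound $W(\alpha I+G)\le Q(G)+C|G|^3$, which holds for all $G$ by \eqref{growth} and \eqref{taylor}. It remains to estimate the interaction of the two families. We have
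\[
\int|\nabla u^1|\,dx_1\le C\e r\log\frac{2\ell}{x_3}\,\ind_{\{x_3<\ell\}}+CL\sum_\pm\int\frac{dx_1}{\rho_\pm},
\]
and so, by \eqref{logs},
\[
\int_{\Om}|\nabla u^1||\nabla u^2|=\int_0^{hr}\Big(\int|\nabla u^1|\,dx_1\Big)^2dx_3\le C\Rem .
\]
Multiplying \eqref{section} by $2r$ and adding these errors proves the claim.
\end{proof}

\section{A lower bound for arbitrary networks}\label{sec:lower}

In Subsections \ref{sec:rig}--\ref{sec:near} we fix $v\in\AD$, with slip $\zeta$, and we assume
\begin{equation}\label{standing}
\frac{16\,d}{h\wedge1}\le r\le dL^2,\qquad \En(v)\le2\Sur .
\end{equation}
In particular $\En(v)\le C\e Lr^2\le C\e^2r^3$ and $\e r\le L^3$. These assumptions are removed in Subsection \ref{sec:proof}.

The errors in our estimates concentrate at the scales $1$ and $\ell$. We measure them with the weight
\[
\omega(t):=(1+t)^{-1/4}+\Big(\frac t\ell\wedge\frac\ell t\Big)^{1/4},\qquad t>0,
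\]
which satisfies
\begin{equation}\label{weight}
\omega\le2,\qquad \omega(s)\le\Big(\frac st\vee\frac ts\Big)^{1/4}\omega(t),\qquad \int_1^\ell\omega(s)\frac{ds}s\le8 .
\end{equation}
In volume integrals $\omega$ stands for $\omega(x_3)$, and we set $X:=\int_{\Om}\omega\,W(\nabla v)$.

\subsection{Rigidity and linearization}\label{sec:rig}

Let $\Phi(t):=t^2\wedge t$. We use the following form of the rigidity estimate of \cite{FJM}. It is the case $p=1$ of \cite[Proposition 2.3]{MP}, whose integrands are comparable to those below.

\begin{theorem}[Rigidity with mixed growth, \cite{MP}]\label{thm:rig}
Let $U\subset\R^3$ be a bounded connected Lipschitz domain. There is a constant $C(U)$, invariant under translations and dilations of $U$, such that for every $u\in W^{1,1}(U;\R^3)$ there is $R\in SO(3)$ with
\[
\int_U\Phi(|\nabla u-R|)\le C(U)\int_U\Phi\big(\dist(\nabla u,SO(3))\big).
\]
\end{theorem}

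Applied to $v/\alpha$, it gives $\int_U\Phi(|\nabla v-\alpha R|)\le C\int_UW(\nabla v)$. We shall also use that, for $g\ge0$,
\begin{equation}\label{L1}
\int_Ug\le\int_U\Phi(g)+\Big(|U|\int_U\Phi(g)\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:rig}
There is $R\in SO(3)$ such that
\begin{itemize}
\item[i)] $\int_{\Om}\Phi(|\nabla v-\alpha R|)\le C\En(v)$ and $\int_{\Om}\omega\,\Phi(|\nabla v-\alpha R|)\le CX$;
\item[ii)] $|D\zeta|(S_r)\le CX\le C\e Lr^2$;
\item[iii)] $|R-I|\le C\e$.
\end{itemize}
\end{proposition}

\begin{proof}
i) For $j\ge0$ let $h_j:=2^{-j}hr$, $U_j:=S_r\times(h_j/4,h_j)$ and $w_j:=\int_{U_j}W(\nabla v)$. The layer $U_j$ splits into $4^j$ boxes similar to $U_0$. Theorem \ref{thm:rig} gives a piecewise constant map $R_j\colon S_r\to SO(3)$ with $\int_{U_j}\Phi(|\nabla v-\alpha R_j|)\le Cw_j$. Comparing consecutive layers on their overlap, we find
\[
h_j\|R_{j+1}-R_j\|_{L^2(S_r)}^2\le C(w_j+w_{j+1}).
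\]
The map $R:=R_0$ is constant, and by the triangle and Cauchy--Schwarz inequalities
\[
\int_{U_j}\Phi(|\nabla v-\alpha R|)\le C\Big(\sum_{i\le j}2^{\frac{i-j}2}\sqrt{w_i}\Big)^2\le C\sum_{i\le j}2^{\frac{i-j}2}w_i .
\]
Summing over $j$ gives the first estimate. For the second, multiply by $\omega(h_j)\le2^{(j-i)/4}\omega(h_i)$ before summing.

ii) Consider two adjacent cells across which $\zeta$ jumps by $z\ne0$. Let $w$ be the energy in the box of height one above them. On the two cells, the $L^1$ distance of $\zeta$ from the affine maps is at least $c|z|$. By Theorem \ref{thm:rig}, \eqref{L1} and the trace and Poincar\'e inequalities, $|z|\le C(w+\sqrt w)$. Since $|z|\ge1$, this implies $|z|\le Cw$. We sum over all pairs and use that $\omega\ge c$ on $(0,1)$.

iii) By i) and \eqref{L1}, $\|\nabla v-\alpha R\|_{L^1(\Om)}\le C\e r^3$. Hence on $S_r$ the slip differs from $(\alpha R-I)x'$, up to a constant, by a function whose $L^1$ norm is at most $C\e r^3$. We test $\zeta(\cdot+se_j)-\zeta$ against a cut-off function in $S_{r/2}$ with gradient of order $1/r$. Since a rotation is determined by its first two columns, we obtain
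\begin{equation}\label{rot}
s\,r^2|R-I|\le C\sum_{j=1,2}\int_{S_{r/2}}|\zeta(x'+se_j)-\zeta(x')|\,dx'+Cs\,\e r^2
\end{equation}
for $0<s<r/8$. Taking $s=1$ and using ii) gives $|R-I|\le C\e L$.

It follows that $\int_{\{x_3<\sqrt\ell\}}\Phi(|\nabla v-I|)\le C\e Lr^2$. In this layer we can thus write $|\nabla v-I|=g_1+g_2$, with $g_n\ge0$ and $\int g_1+\int g_2^2\le C\e Lr^2$. For $1<s<\sqrt\ell$ and $n=1,2$ let
\[
I_n(x',s):=\int_0^s\big(g_n(x',t)+g_n(x'+te_j,s)+g_n(x'+se_j,t)\big)\,dt .
\]
Since $\zeta$ is the trace of $v-x$, the integer vector $z:=\zeta(x'+se_j)-\zeta(x')$ satisfies $|z|\le I_1+I_2$ almost everywhere. If $z\neq0$, then either $|z|\le2I_1$ or $|z|\le|z|^2\le4I_2^2$. Fubini's theorem, together with the Hardy and Cauchy--Schwarz inequalities for $I_2$, gives
\[
\int_1^{\sqrt\ell}\!\int_{S_{r/2}}(2I_1+4I_2^2)\,dx'\,\frac{ds}{s^2}\le C\int g_1+C\int g_2^2\le C\e Lr^2 .
\]
Integrating \eqref{rot} against $ds/s^2$ over $(1,\sqrt\ell)$ now yields $L|R-I|\le C\e L$.
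\end{proof}

From now on $G:=\nabla v-\alpha I$, and $u:=v-\alpha x-c_0$. The constant $c_0\in\R^2$ is chosen so that $u_1$ and $u_2$ have zero mean in $\Om$. On $S_r$ we have $u=\zeta-\e x'-c_0$, and in particular $u_3=0$. Proposition \ref{prop:rig} and the Poincar\'e inequality give
\begin{equation}\label{Gbounds}
\Phi(|G|)\le C\Phi(|\nabla v-\alpha R|)+C\e^2,\qquad \|G\|_{L^1}+r^{-1}\|u\|_{L^1}\le C\e r^3 .
\end{equation}

The next pointwise inequality takes the place of linearization.

\begin{proposition}\label{prop:lin}
For every $m\in[\frac14,2]$, every symmetric matrix $P$ and every matrix $G$,
\[
m\,W(\alpha I+G)\ge P:G-\frac1m\,Q^*(P)-C|P|\,\Phi(|G|)-C|P|^3 .
\]
\end{proposition}

\begin{proof}
If $|G|\ge1/2$, then $P:G\le2|P|\Phi(|G|)$ and there is nothing to prove. Otherwise, by polar decomposition, $W(\alpha I+G)=W(\alpha I+H)$ with $H$ symmetric, $|H|\le|G|$ and $|H-G^{sym}|\le C|G|^2$. If $|H|\ge4|P|/C_1$, then $mW\ge P:H$ by \eqref{growth}. If not, \eqref{taylor} gives
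\[
mW\ge mQ(H)-C|P|^3\ge P:H-Q^*(P)/m-C|P|^3 .
\]
In both cases we conclude using $P:H\ge P:G-C|P||G|^2$.
\end{proof}

\subsection{The half-space energy as a sum of squares}

For $\beta\in\mathcal J:=(-\frac\pi2,\frac\pi2)$ let $e^1_\beta:=(\cos\beta,\sin\beta)$ and $e^2_\beta:=(\sin\beta,\cos\beta)$. For $g\colon\R^2\to\R^2$ and $s>0$ set
\[
\Lambda^i_{\beta\beta'}g(x',s):=g_i(x'+se^i_\beta)-g_i(x'-se^i_{\beta'}).
\]
Let $\pp$ be the probability measure $\frac12\cos\beta\,d\beta$ on $\mathcal J$. We consider two families of operators $\Lambda$, and we define a finite positive measure $\mm$ on their union:
\begin{itemize}
\item $\Lambda=\Lambda^i_{\beta\beta}$ for $i=1,2$, with measure $\frac1{4\pi}(1-\eta+3\eta\cos^2\beta-2\eta\cos^3\beta)\,d\beta$;
\item $\Lambda=\Lambda^1_{\beta_1\beta_2}+\Lambda^2_{\beta_3\beta_4}$, with measure $\frac{3\eta}{4\pi}\,\pp^{\otimes4}$.
\end{itemize}
We write $d\nn:=s^{-2}\,dx'\,ds\,d\mm(\Lambda)$. Each $\Lambda$ maps $\Z^2$-valued functions to $\Z$-valued functions. On the slip $\ind_{\{x_i>0\}}e_i$ of an edge dislocation it takes only the values $0$ and $1$. For this reason the inequality $z^2\ge z$ will lose nothing.

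\begin{proposition}\label{prop:sos}
For every $g\in H^{1/2}(\R^2;\R^2)$,
\begin{equation}\label{sos}
\int_{\R^2}Mg\cdot g=\int|\Lambda g|^2\,d\nn .
\end{equation}
Moreover, if $g(x')=Ax'$ is linear, then
\begin{equation}\label{moment}
\int\Lambda g(x',s)\,d\mm(\Lambda)=\frac{1+\eta}\pi\,s\tr A .
\end{equation}
\end{proposition}

\begin{proof}
Write $\beta=\vartheta+t$ and $\beta'=\vartheta-t$. Then $e^1_\beta+e^1_{\beta'}=2\cos t\;e^1_\vartheta$, and $\pp^{\otimes2}$ becomes $\frac12(\cos^2\vartheta-\sin^2t)\,d\vartheta\,dt$ on $\{|\vartheta|+|t|<\pi/2\}$. For a continuous, positively $1$-homogeneous function $q$, integration in $t$ gives
\[
\int q(e^1_\beta+e^1_{\beta'})\,d\pp^{\otimes2}=\frac43\int_{\mathcal J}\cos^3\vartheta\;q(e^1_\vartheta)\,d\vartheta .
\]
Now integrate $q(e^1_\beta+e^1_{\beta'})$ with respect to $\mm$, over all the differences $\Lambda^1_{\beta\beta'}$ that occur in the two families. The cubic terms cancel, and the result is
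\begin{equation}\label{angular}
\frac1{2\pi}\int_{\mathcal J}(1-\eta+3\eta\cos^2\vartheta)\,q(e^1_\vartheta)\,d\vartheta .
\end{equation}
For $q(z)=(Az)_1$ this equals $\frac{1+\eta}\pi A_{11}$. The second component is symmetric, and \eqref{moment} follows.

By Plancherel's theorem, the right-hand side of \eqref{sos} is the quadratic form of a matrix multiplier. Since $\int_0^\infty|e^{ist}-1|^2s^{-2}ds=\pi|t|$, its $(1,1)$ entry is \eqref{angular} with $q(z)=\pi|k\cdot z|$. We have
\[
\int_{\mathcal J}|k\cdot e^1_\vartheta|\,d\vartheta=2|k|,\qquad
\int_{\mathcal J}\cos^2\vartheta\,|k\cdot e^1_\vartheta|\,d\vartheta=\frac23\Big(|k|+\frac{k_1^2}{|k|}\Big),
\]
so this entry is $|k|+\eta k_1^2/|k|$. The $(2,2)$ entry is symmetric.

Only the second family contributes to the off-diagonal entry, and in it the two pairs of angles are independent. The $\pp^{\otimes2}$-average of the symbol of $\Lambda^j_{\beta\beta'}$ is
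\[
i\int_{\mathcal J}\cos\beta\,\sin(s\,k\cdot e^j_\beta)\,d\beta=i\pi J_1(s|k|)\frac{k_j}{|k|},
\]
where $J_1$ is the Bessel function. Recall that $\int_0^\infty J_1(t)^2t^{-2}dt=\frac4{3\pi}$, see \cite[\S13.41]{Wat}. Hence the off-diagonal entry is
\[
\frac{3\eta}{4\pi}\,\pi^2\,\frac{k_1k_2}{|k|^2}\int_0^\infty J_1(s|k|)^2\frac{ds}{s^2}=\eta\,\frac{k_1k_2}{|k|}.\qedhere
\]
\end{proof}

\subsection{The far field stress}

We define a cut-off function on the interface by
\[
\f(x'):=\f_1(x_1)\f_1(x_2),\qquad \f_1(x_1):=\gamma(\xi_+/d)\,\gamma(\xi_-/d).
\]
It vanishes outside $S_{r-2d}$, $|\nabla\f|\le C/d$, and $\int\f\ge r^2-8rd$.

\begin{proposition}\label{prop:far}
There is a symmetric field $T$ on $\Om$ with $|T|\le C/d$ such that
\begin{itemize}
\item[i)] $\int_{\Om}T:G=\int_{S_r}\nabla\f\cdot u$;
\item[ii)] $\int_{\Om}Q^*(T)\le\kappa r\log(r/d)+Cr$;
\item[iii)] $\int_{\Om}(d/x_3)^{1/4}|T|^2\le Cr$.
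\end{itemize}
\end{proposition}

\begin{proof}
Let $r_1:=(h\wedge1)r/8\ge2d$ and $\Gamma(\rho):=\gamma(\rho/d)-\gamma(\rho/r_1)$. Consider the $1$-homogeneous functions
\[
A_0:=\frac2\pi\Big(x_3\arctan\frac\xi{x_3}-\xi\Big),\qquad
B_0:=-\frac{4\nu}\pi\Big(x_3\arctan\frac{x_3}\xi-\xi\log\frac\rho\xi\Big).
\]
We have $A_0=\partial_\xi A_0=0$ for $\xi=0$, while $\partial_3A_0=1$ and $\partial_3B_0=0$ for $x_3=0$. Moreover, $\partial_3^2A_0$, $-\partial_\xi\partial_3A_0$, $\partial_\xi^2A_0$ and $\partial_3^2B_0$ are the entries $11$, $13$, $33$ and $22$ of the stress \eqref{flamant}. Define
\begin{align*}
A&:=\f_1(x_2)\Big[\sum_\pm\Gamma(\rho_\pm)A_0(\xi_\pm,x_3)+x_3\Big(1-\gamma\Big(\frac{x_3}{r_1}\Big)\Big)\gamma\Big(\frac{\xi_+}{r_1}\Big)\gamma\Big(\frac{\xi_-}{r_1}\Big)\Big],\\
B&:=\sum_\pm\Gamma(\rho_\pm)B_0(\xi_\pm,x_3)\,\gamma\Big(\frac{r/2-|x_2|}{\rho_\pm}\Big),
\end{align*}
and
\[
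T^1:=\begin{pmatrix}\partial_3^2A&0&-\partial_1\partial_3A\\[1mm]0&\partial_3^2B&-\partial_2\partial_3B\\[1mm]-\partial_1\partial_3A&-\partial_2\partial_3B&\partial_1^2A+\partial_2^2B\end{pmatrix}.
\]
This field is divergence free. Its traction vanishes on the lateral faces and on the top. Indeed, $A=\partial_1A=0$ for $|x_1|=r/2$, $B=0$ near $|x_2|=r/2$, and $A=B=0$ for $x_3>2r_1$. On $S_r$ we have $\partial_3A=\f$ and $\partial_3B=0$. Since $u_3=0$ there, integration by parts gives $\int T^1:G=\int_{S_r}\partial_1\f\,u_1$. Hence i) holds for $T:=T^1+T^2$, where $T^2$ is the twin of $T^1$.

Only derivatives of $B$ in $x_2$ and $x_3$ occur, and $|\partial_3^jB_0|\le C\rho^{1-j}$ for $j\le2$. Therefore
\begin{equation}\label{Tbound}
|T^1|\le C\sum_\pm(d+\rho_\pm)^{-1}.
\end{equation}
This gives $|T|\le C/d$ and $\int_{S_r}|T|^2dx'\le Cr/(d+x_3)$, whence iii).

On each of the two sets $\{2d<\rho_\pm<r_1,\ r/2-|x_2|>2\rho_\pm\}$ the field $T^1$ is the stress \eqref{flamant}, up to a reflection. Each set thus contributes at most $\frac\kappa4r\log(r/d)$ to $\int Q^*(T^1)$. By \eqref{Tbound}, the rest of $\Om$ contributes at most $Cr$. The same holds for $T^2$, and $\int|T^1||T^2|\le Cr$ by \eqref{logs}. This proves ii).
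\end{proof}

\subsection{The near field stress}\label{sec:near}

Let $a\ge2$ be a parameter with $a^2<\ell$. The constants in this subsection do not depend on $a$. We define
\[
y(x',s,\Lambda):=\begin{cases}\f(x')&\text{if }x'\in S_{r-2d},\ a<s<\ell/a\text{ and }\Lambda\zeta(x',s)\ge1,\\0&\text{otherwise,}\end{cases}
\]
and $Y:=\int\omega(s)\,y\,d\nn$. Note that $0\le y^2\le y\le1$.

\begin{proposition}\label{prop:near}
There is a symmetric field $\Sigma$ on $\R^3_+$ such that
\begin{itemize}
\item[i)] $\int Q^*(\Sigma)\le\frac\mu2\int y\,d\nn$;
\item[ii)] $\int\omega\,(1+x_3/\ell)^2|\Sigma|^2\le CY$;
\item[iii)] $|\Sigma|\le Ca^{-1/2}(1+x_3)^{-1/2}$, and $|\Sigma|\le C\e L^{-5}$ outside $K:=S_{r-d}\times[0,d]$;
\item[iv)] $\int_{\Om}\Sigma:G\ge\mu\int y\,\Lambda\zeta\,d\nn-Ca^{-1/4}(X+Y)-C\e r^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $f\colon\R^2\to\R^2$ by requiring $\int f\cdot g=\int y\,\Lambda g\,d\nn$ for all bounded $g$. Then $|f|\le C/a$, and $f$ is supported in the $\ell$-neighbourhood of $\supp\f$.

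Fix an even $\psi\in C_c^\infty(B_1)$ with $0\le\hat\psi\le1$ and $1-\hat\psi(k)=O(|k|^6)$. For instance, take $\hat\psi=1-(1-\hat\psi_0^2)^3$, where $\psi_0$ is a standard mollifier supported in $B_{1/7}$. Let $\psi_\ell:=\ell^{-2}\psi(\cdot/\ell)$ and $\Psi:=\psi-\psi_\ell$, so that $|\hat\Psi|\le1$. We set
\[
g:=M^{-1}(\Psi*f),\qquad \Sigma:=\CC\nabla\mathcal Ug .
\]
By the formulas of Subsection \ref{sec:fields},
\begin{equation}\label{symbol}
\hat\Sigma(k,x_3)=e^{-x_3|k|}\big(N_0(k)+x_3|k|N_1(k)\big)\hat\Psi(k)\hat f(k),
\end{equation}
where $N_0$ and $N_1$ are $0$-homogeneous and smooth for $k\ne0$.

\emph{Proof of} i). By \eqref{sos} and $|\hat\Psi|\le1$,
\[
\int Mg\cdot g=\int y\,\Lambda(\Psi*g)\,d\nn\le\Big(\int y^2\,d\nn\Big)^{1/2}\Big(\int Mg\cdot g\Big)^{1/2}.
\]
The claim follows from \eqref{halfspace}.

\emph{Proof of} ii). We have $|\hat\Psi(k)|\,(1+\frac1{\ell|k|})\le C$. Thus \eqref{symbol} and \eqref{weight} bound the integral in ii) by $C\int\omega(1/|k|)\,|k|^{-1}|\hat f|^2\,dk$. The symbol of $\Lambda$ is bounded by $C(1\wedge s|k|)$, so that
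\[
|\hat f(k)|^2\le C\int_0^\infty\frac{(1\wedge s|k|)^2}{\omega(s)}\frac{ds}{s^2}\;\iint\omega(s)\,|\hat y(k,s,\Lambda)|^2\,d\mm\,\frac{ds}{s^2}.
\]
By \eqref{weight}, the first integral is at most $C|k|/\omega(1/|k|)$. Plancherel's theorem gives ii).

\emph{Proof of} iii). We split \eqref{symbol} by a smooth dyadic partition of unity into pieces supported where $|k|$ is comparable to $1/t$, for $t\in2^\Z$. On such a piece the derivatives of $\hat\Psi$ of order $j$ are bounded by $C_jn_tt^j$, where $n_t:=\min\{t,1,\ell/t\}^6$. Hence $\Sigma(\cdot,x_3)=\sum_tK_t(\cdot,x_3)*f$, with
\[
|K_t(x)|+t|\nabla'K_t(x)|\le Cn_t\,t^{-2}(1+|x|/t)^{-9}.
\]
Let $D(x)$ be the distance of $x$ from the planar $\ell$-neighbourhood of $\supp\f$. We let the differences $\Lambda$ act on $K_t$ and use $0\le y\le1$. This gives
\[
|\Sigma(x)|\le C\sum_tn_t\Big(1+\frac{D(x)}t\Big)^{-6}\int_a^\infty\Big(1\wedge\frac st\Big)\frac{ds}{s^2}.
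\]
The integral is at most $C(at)^{-1/2}$, and $D(x)\ge x_3$. Summing over $t$ gives the first bound. The integral is also at most $Ct^{-1}\log(2+t)$, and outside $K$ we have $D(x)\ge d/4$. There we obtain
\[
|\Sigma|\le CL^{-6}\sum_t\Big(1\wedge\frac t\ell\Big)^6\frac{\log(2+t)}t\le C\e L^{-5}.
\]

\emph{Proof of} iv). Let $\chi$ be a cut-off function with compact support in $S_r\times[0,hr)$, such that $\chi=1$ on $K$ and $|\nabla\chi|\le C/d$. By iii), \eqref{Gbounds} and \eqref{standing},
\[
\Big|\int_{\Om}\Sigma:\big(G-\nabla(\chi u)\big)\Big|\le C\e L^{-5}\,\frac rd\,\e r^3\le C\e r^2 .
\]
The function $\Psi*f$ is supported in $S_{r-d}$, and convolution with $\Psi$ annihilates affine maps. Therefore \eqref{halfspace} gives
\begin{equation}\label{three}
\frac1\mu\int\Sigma:\nabla(\chi u)=\int y\,\Lambda\zeta\,d\nn+\int f\cdot(\psi*\zeta-\zeta)-\int y\,\Lambda(\psi_\ell*\zeta)\,d\nn .
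\end{equation}
By Proposition \ref{prop:rig} ii), the second term is bounded by $Ca^{-1}|D\zeta|(S_r)\le Ca^{-1}X$.

For the third term, write $|\nabla v-\alpha R|=g_1+g_2$, where $g_1$ is the part on which this quantity exceeds one. For $x'\in\supp\f$ let $U(x'):=B_{2\ell}(x')\times(0,\ell)$ and $\Xi_n(x'):=\ell^{-3}\int_{U(x')}g_n$. The trace and Poincar\'e inequalities in $U(x')$, together with Proposition \ref{prop:rig} iii), give for $s<\ell$
\[
|\Lambda(\psi_\ell*\zeta)(x',s)|\le Cs\,\ell^{-3}\int_{U(x')}|\nabla v-I|\le Cs\,(\e+\Xi_1+\Xi_2).
\]
The third term is thus bounded by $C\int\Upsilon\,(\e+\Xi_1+\Xi_2)\,dx'$, where
\[
\Upsilon(x'):=\iint y\,d\mm\,\frac{ds}s\le CL .
\]
Since $s/\ell\le a^{-3/4}\omega(s)$ for $s<\ell/a$, we have $\e\int\Upsilon\le a^{-3/4}Y$. By Proposition \ref{prop:rig} i), $\int\Upsilon\,\Xi_1\le CL\ell^{-1}\En(v)\le C\e r^2$. Finally, the Cauchy--Schwarz inequality gives
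\[
\|\Upsilon\|_2^2\le CY\int_0^{\ell/a}\frac{ds}{\omega(s)}\le C\ell a^{-3/4}Y,\qquad
\|\Xi_2\|_2^2\le\frac C\ell\int\omega\,g_2^2\le\frac C\ell X .
\]
Hence $\int\Upsilon\,\Xi_2\le Ca^{-3/8}(X+Y)$. Inserting these bounds in \eqref{three} proves iv).
\end{proof}

\subsection{The energy estimate}\label{sec:proof}

We allow a factor $m_0$ in front of the far field energy. This will let us locate the energy of minimizers.

\begin{proposition}\label{prop:lower}
For every $r\ge d$, $m_0\in[\frac12,2]$ and $v\in\AD$,
\[
\En^{near}(v)+m_0\,\En^{far}(v)\ge\Sur-\frac{\Far}{m_0}-C\Rem .
\]
\end{proposition}

\begin{proof}
The claim is trivial if $\En(v)>2\Sur$. It is also trivial if $r\le16d/(h\wedge1)$, since then $\Sur\le C\Rem$. We first assume \eqref{standing}, and we treat $r>dL^2$ at the end.

Let $\delta\in(0,\frac18]$ and $a\ge2$ be constants, to be chosen below. Set
\[
\tau':=\frac{\mu(1+\eta)}{2\pi}\int_a^{\ell/a}\Big(1-\frac{\omega(s)}2\Big)\frac{ds}s\in[0,\tau],\qquad P:=\Sigma+\tau'T,
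\]
and
\[
m:=\ind_{\{x_3<d\}}+m_0\ind_{\{x_3>d\}}-\delta\omega\in[\tfrac14,2].
\]
Note that $|\tau'T|\le C\e$. By Proposition \ref{prop:lin},
\begin{equation}\label{start}
\En^{near}+m_0\En^{far}\ge\delta X+\int_{\Om}\Big(P:G-\frac{Q^*(P)}m-C|P|\Phi(|G|)-C|P|^3\Big).
\end{equation}

We begin with the two nonlinear terms. Proposition \ref{prop:near} iii) gives $|\Sigma|\le Ca^{-1/2}\omega$ and $\int_{\Om}|\Sigma|\le Cr^{5/2}$. Using \eqref{Gbounds}, Proposition \ref{prop:rig} i) and Proposition \ref{prop:near} ii), we find
\begin{align*}
\int_{\Om}\big(|P|\Phi(|G|)+|P|^3\big)&\le Ca^{-1/2}(X+Y)+C\e^2r^{5/2}+C\e\big(\En(v)+\e^2r^3\big)\\
&\le Ca^{-1/2}(X+Y)+C\e r^2 .
\end{align*}

Next we expand $Q^*(P)$. We have
\[
\frac1m\le1+C\delta\omega+C\ind_{\{x_3>d\}},\qquad \frac1m\le\frac1{m_0}+C\Big(\frac d{x_3}\Big)^{1/4}.
\]
Thus Propositions \ref{prop:near} and \ref{prop:far} give
\[
\int_{\Om}\frac{Q^*(\Sigma)}m\le\frac\mu2\int y\,d\nn+C\delta Y+C\e r^2,\qquad
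\int_{\Om}\frac{Q^*(\tau'T)}m\le\frac\Far{m_0}+CL^2r .
\]
For the mixed term we use Proposition \ref{prop:near} ii) and $\int_0^\infty\omega(t)^{-1}(1+t/\ell)^{-2}dt\le C\ell$:
\[
\int_{\Om}|\Sigma||\tau'T|\le C\e\,(Y\ell r^2)^{1/2}\le\delta Y+C\delta^{-1}\e r^2 .
\]
The term $\int P:G$ is estimated by Propositions \ref{prop:near} iv) and \ref{prop:far} i). Altogether, \eqref{start} becomes
\begin{align*}
\En^{near}+m_0\En^{far}\ge{}&(\delta-C_*a^{-1/4})X+\frac\mu2\int y\,\big[2\Lambda\zeta-1-C_*(\delta+a^{-1/4})\,\omega(s)\big]\,d\nn\\
&+\tau'\int_{S_r}\nabla\f\cdot u-\frac\Far{m_0}-C\delta^{-1}\Rem ,
\end{align*}
where $C_*$ is independent of $\delta$ and $a$. We fix $\delta$ with $C_*\delta\le\frac14$, and then $a$ with $C_*a^{-1/4}\le\delta$. The first term is now nonnegative, and the square bracket is at least $2\Lambda\zeta-1-\omega/2$. By \eqref{weight}, $\tau'\ge\tau-C$.

For $z\in\Z$ and $q\in[0,1]$ we have the elementary inequality
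\[
(2z-1-q)\,\ind_{\{z\ge1\}}\ge(1-q)\,z .
\]
We apply it with $z=\Lambda\zeta$ and $q=\omega(s)/2$, and obtain
\[
\frac\mu2\int y\Big[2\Lambda\zeta-1-\frac\omega2\Big]d\nn\ge\frac\mu2\int_{\{a<s<\ell/a\}}\Big(1-\frac\omega2\Big)\f\,\Lambda\zeta\,d\nn .
\]
Writing each difference as an integral of $D\zeta$ along a segment, we see that
\[
\int\f\,\Lambda^i_{\beta\beta'}\zeta\,dx'=s\int\f\,(e^i_\beta+e^i_{\beta'})\cdot D\zeta_i+O\big(s^2d^{-1}|D\zeta|(S_r)\big).
\]
By \eqref{moment} and Proposition \ref{prop:rig} ii), the right-hand side of the previous inequality is therefore at least
\[
-\tau'\int_{S_r}\nabla\f\cdot\zeta-C\,\frac\ell d\,\e Lr^2=-\tau'\int_{S_r}\nabla\f\cdot u+2\tau'\e\int_{S_r}\f-C\e r^2 .
\]
The two terms containing $\nabla\f\cdot u$ cancel. Moreover, $2\tau'\e\int\f\ge\Sur-C\Rem$. This proves the claim for $r\le dL^2$.

Finally, let $r>dL^2$. Set $n:=\lceil r/(dL^2)\rceil$, and let $r_0$ be the largest even integer not exceeding $r/n$. Then $dL^2/3\le r_0\le dL^2$ and $nr_0\ge r(1-C/d)$. The body $\Om$ contains $n^2$ disjoint copies of $\Omega_{r_0}^+$ aligned with the grid, and on each of them $v$ is admissible up to a translation. At size $r_0$ both $\Far$ and $\Rem$ are at most $C\e r_0^2$. Summing the $n^2$ estimates gives the lower bound
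\[
(2\tau-C)\,\e\,n^2r_0^2\ge\Sur-C\e r^2 .\qedhere
\]
\end{proof}

\section{Expansion of the energy}\label{sec:exp}

We return to a general lattice spacing $b$, and we recall the definitions \eqref{terms}.

\begin{theorem}\label{thm:main}
Let $W$ be continuous and frame indifferent, and assume \eqref{growth} and \eqref{taylor}. There exist $\e_0,C>0$, depending only on $h,p,C_1,C_2,C_3$, such that for all $0<\e\le\e_0$ and $r\ge d$,
\begin{equation}\label{main}
\Big|E_{\alpha,r}-2\tau\e\,r^2+\frac{4(1-\nu)}{\pi\mu}\,\tau^2r\log\frac rd\Big|\le C\big(b\e r^2+b^2L^2r\big).
\end{equation}
Moreover, every $v\in\AD$ with $\En(v)\le E_{\alpha,r}+\Rem$ satisfies
\begin{equation}\label{split}
\big|\En^{far}(v)-\Far\big|+\big|\En^{near}(v)-(\Sur-2\Far)\big|\le C\big(\Rem+\sqrt{\Far\Rem}\big).
\end{equation}
\end{theorem}

\begin{proof}
Estimate \eqref{main} follows from Proposition \ref{prop:upper} and from Proposition \ref{prop:lower} with $m_0=1$.

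To prove \eqref{split}, apply Proposition \ref{prop:lower} with $m_0=1+t$, $|t|\le\frac12$, and subtract the inequality $\En(v)\le\Sur-\Far+C\Rem$. This gives $t\,\En^{far}(v)\ge\frac t{1+t}\Far-C\Rem$, and hence
\[
t\big(\En^{far}(v)-\Far\big)\ge-2t^2\Far-C\Rem .
\]
We use both signs of $t$, with $|t|=\frac12\wedge\sqrt{\Rem/\Far}$, and obtain the bound on $\En^{far}$. The bound on $\En^{near}$ then follows from \eqref{main}.
\end{proof}

The ratio $\Far/\Rem$ is comparable to $\log(r/d)/(1+r/(dL))$. It tends to infinity if $\e\to0$, $r/d\to+\infty$ and $r=o(dL\log L)$. In this range \eqref{split} gives $\En^{far}=(1+o(1))\Far$, and the saving near the interface is twice as large.

We next consider the surface energy density $E_\alpha=\lim_{r\to+\infty}E_{\alpha,r}/r^2$ of \cite[Proposition 1.2]{FPP}. The estimates below hold for the lower and upper limits separately, so that no commensurability assumption on $\alpha$ is needed.

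\begin{corollary}\label{cor:law}
Let $\e$ be small.
\begin{itemize}
\item[i)] Under the assumptions of Theorem \ref{thm:main},
\[
E_\alpha=\frac{4(1-\nu)}{\pi(3-4\nu)}\,\mu b\,\e\log\frac1\e+O(b\e).
\]
\item[ii)] If $W$ satisfies only \eqref{growth}, then $c\,b\e L\le E_\alpha\le C\,b\e L$. In particular, $E_\alpha/(\alpha^2-1)\to+\infty$ as $\alpha\to1^+$, if the constants in \eqref{growth} are kept fixed.
\end{itemize}
\end{corollary}

\begin{proof}
For i), divide \eqref{main} by $r^2$ and let $r\to+\infty$. For ii), observe that $W_0$ satisfies \eqref{taylor} with $\mu=1$ and $\lambda=0$. Then apply i) to $W_0$ and use \eqref{growth}.
\end{proof}

By i), $E_\alpha/(\alpha^2-1)=\tau+O(b)$. The logarithmic term proposed for this quantity in \cite[Section 1.4]{FPP} is $\mu bL/(2\pi(1-\nu))$. The constant $\tau$ is larger by the factor $1+(1-2\nu)^2/(3-4\nu)$.

Finally, we compare the two models. The simplified energy of \cite{FPP} is
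\[
E^{tot}_{\alpha,r}:=\inf\Big\{\int_{\Omega^+_{\theta r}}\widetilde W(\nabla v)+\sigma r^2(1-\theta^2):\ \theta\in[\alpha^{-1},1],\ v=\frac x\theta\text{ on }S_{\theta r}\Big\}.
\]
Here $\widetilde W$ may be any density with $\widetilde W(\alpha I)=0$ and $\widetilde W\ge C_1W_0$. This includes $W$, as well as the densities with quadratic growth used in \cite{FPP}.

\begin{corollary}\label{cor:compare}
Under the assumptions of Theorem \ref{thm:main}, and with $\sigma=\tau$,
\[
E^{tot}_{\alpha,r}=\Sur+O(\Rem),\qquad E^{tot}_{\alpha,r}-E_{\alpha,r}=\Far+O(\Rem).
\]
\end{corollary}

\begin{proof}
The choice $\theta=\alpha^{-1}$, $v=\alpha x$ gives $E^{tot}_{\alpha,r}\le\tau(1-\alpha^{-2})r^2$. For a general competitor let $t:=\alpha-\theta^{-1}\in[0,\e]$. For every rotation $R$ we have $|(\alpha R-\theta^{-1}I)e_1|\ge t$. Hence Theorem \ref{thm:rig}, \eqref{L1} and the trace inequality bound the elastic energy from below by $ct^2r^3$. Since $\theta^2-\alpha^{-2}\le2t$, the total energy is at least
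\[
\tau(1-\alpha^{-2})r^2-2\tau tr^2+ct^2r^3\ge\tau(1-\alpha^{-2})r^2-C\tau^2r .
\]
We conclude by \eqref{main}, because $\tau(1-\alpha^{-2})=2\tau\e+O(b\e)$.
\end{proof}

Replacing $r$ by $\theta r$, with $\theta\in[\alpha^{-1},1]$, changes $\Sur$ and $\Far$ only by $O(\Rem)$. The comparison is therefore unaffected if the size of the overlayer is left free in the line defect model too.

\section{Conclusions and perspectives}

\subsection{Main achievements}

We have derived both terms of the energy of a semi-coherent interface from nonlinear elasticity with line defects. The surface energy is that of a square grid of edge dislocations, up to an error of the order of the core energy. The simplified model of \cite{FPP}, with $\sigma=\tau$, reproduces this term. In the range $d\ll r\ll dL\log L$ it overestimates the minimal energy by $(1+o(1))\Far$, because it does not allow the dislocation density to decrease near the edges.

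\subsection{Perspectives}

Three questions are left open. The first is whether $(E_\alpha-2\tau\e)/(b\e)$ converges as $\e\to0$; a limit would give a precise meaning to the core energy used in \cite{FPP}. The second is whether $E_\alpha r^2-E_{\alpha,r}$ is of order $r\log r$ as $r\to+\infty$ at fixed $\alpha$. This would require a comparison with optimal networks on the whole plane, rather than with an explicit one. The third concerns anisotropic moduli, for which we have proved only the scaling law. Our argument for the sharp constant relies on the identity \eqref{sos}, and we do not know for which elastic tensors an analogue exists.

\end{document}
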